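\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}^n}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Endpoint estimates for bilinear singular integrals and applications to rough rotation invariant kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a bilinear singular integral on $\RR$ whose maximal truncation is bounded for large Lebesgue exponents. Under an integral condition on the kernel, which combines smoothness with almost orthogonality, we prove that $T$ is controlled by the bilinear maximal function. In particular $T$ maps $L^1\times L^1$ into $L^{1/2,\infty}$, also with multiple weights. We apply this to the kernels $\Omega(u,v)/|(u,v)|^{2n}$ with $\Omega$ bounded and of mean zero, for which Honz\'ik showed that this endpoint estimate is false in general. We prove that it holds for all rotation invariant $\Omega$ if and only if $n\geq 3$. In these dimensions it is enough that $\Omega$ be Dini continuous along the orbits of the rotation group, and the Dini condition cannot be relaxed.
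\end{abstract}
\tableofcontents

\section{Introduction}
Bilinear singular integrals go back to Coifman and Meyer \cite{CM}. Their natural endpoint estimate is
\begin{equation}\label{endpoint}
\|T(f,g)\|_{L^{1/2,\infty}}\leq C\|f\|_{L^1}\|g\|_{L^1},
\end{equation}
which holds for Calder\'on--Zygmund operators with H\"older or Dini continuous kernels, see \cite{KS,GT,LOPTG,LZ}. A linear homogeneous singular integral is of weak type $(1,1)$ without any continuity of its kernel \cite{Se}. For bilinear homogeneous kernels, however, Honz\'ik \cite{H} recently showed that (\ref{endpoint}) can fail when the angular part is merely bounded.\\

Our aim is to decide whether (\ref{endpoint}) holds for the rough operators that commute with rotations as well as with translations and dilations. We begin with a general kernel, that is, a Borel function satisfying $|K(u,v)|\leq C|(u,v)|^{-2n}$ on $\RR\times\RR$. For locally integrable $f$ and $g$ put
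$$
T^*(f,g)(x)=\sup_{0<r_1<r_2}\Big|\iint_{r_1<|(u,v)|<r_2}K(u,v)f(x-u)g(x-v)\,du\,dv\Big|.
$$
Fix $0\leq\psi\in C_c^\infty((1/4,1))$ with $\sum_{j\in\ZZ}\psi(2^{-j}r)=1$ for $r>0$, and let $K_j(u,v)=K(u,v)\psi(2^{-j}|(u,v)|)$. We call $g$ \emph{$k$-spread} if $\int_Q|g|\leq|Q|$ for every dyadic cube $Q$ of side $2^k$. Our hypotheses are the following.

\begin{itemize}
\item[\textbf{(H1)}] $T^*$ maps $L^{2q}\times L^{2q}$ into $L^q$ for every $1<q<\infty$.

\item[\textbf{(H2)}] There are $C>0$, $0<\epsilon\leq1$ and a summable sequence $(d_s)_{s\geq 1}$ with this property. For all integers $j$ and $s\geq1$ and every $(j-s)$-spread $g$ one has
$$
\int K_j(x-y,x-z)g(z)\,dz=A(x,y)+B(x,y)+E(x,y),
$$
where $A,B,E$ are bounded by $C2^{-jn}$ and vanish for $|x-y|\geq2^j$, $|E|\leq d_s2^{-jn}$, and
\begin{equation}\label{condA}
\int|A(x,y)-A(x,y')|\,dx\leq C2^{-\epsilon s}\quad\text{if }|y-y'|\leq\sqrt n\,2^{j-s}.
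\end{equation}
If $B'$ is the middle term belonging to data $(j',s,g')$ with $j'\leq j$, then
\begin{equation}\label{condB}
\Big|\int B(x,y)\overline{B'(x,y')}\,dx\Big|\leq C2^{-\epsilon s}2^{-jn}\quad\text{if }|y-y'|\geq2^{j-\epsilon s}.
\end{equation}
The same is required of the kernel $K(v,u)$.
\end{itemize}

We show that under these hypotheses $T^*$ is controlled by the bilinear maximal function of \cite{LOPTG}. The main example is
$$
T_\Omega(f,g)(x)=\mathrm{p.v.}\iint\frac{\Omega(u,v)}{|(u,v)|^{2n}}f(x-u)g(x-v)\,du\,dv,
$$
with $\Omega$ bounded, homogeneous of degree zero and of mean zero on $S^{2n-1}$. We call $\Omega$ \emph{rotation invariant} if $\Omega(Uu,Uv)=\Omega(u,v)$ for all $U\in O(n)$. Such an $\Omega$ is a function, which may be nowhere continuous, of the shape of the triangle with vertices $0,u,v$. The answer to our question depends on the dimension:
\begin{center}
\emph{$T_\Omega$ satisfies (\ref{endpoint}) for every rotation invariant $\Omega$ if and only if $n\geq3$.}
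\end{center}
For $n\geq3$ invariance can be weakened to Dini continuity in $U$, and to no weaker modulus of continuity. The precise statements are Theorems \ref{thmOmega} and \ref{thmsharp}. The case $n=1$ is contained in \cite{H}; we know of no earlier result deciding the question for any $n\geq2$.\\

Section 2 collects the facts on maximal functions and weights that we use. Section 3 treats operators satisfying (H1) and (H2). In Section 4 we verify these hypotheses for $T_\Omega$ and construct the counterexamples.

\section{Maximal functions and weighted estimates}
\subsection{Maximal operators}
We write $\av{f}{Q}=|Q|^{-1}\int_Q|f|$, and $f_Q$ for the mean of $f$ on the cube $Q$. The bilinear maximal function is
$$
\MM(f,g)(x)=\sup_{Q\ni x}\av{f}{Q}\av{g}{Q}.
$$
It is at most the product of the Hardy--Littlewood maximal functions of $f$ and $g$. Let $T_j$ be the operator with kernel $K_j$, and let $T^\natural(f,g)=\sup_{l\leq m}|\sum_{j=l}^mT_j(f,g)|$. A sharp and a smooth truncation at comparable radii differ only on boundedly many dyadic annuli, so
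\begin{equation}\label{trunc}
T^*\leq T^\natural+C\MM,\qquad T^\natural\leq T^*+C\MM.
\end{equation}

We need the Rademacher--Menshov inequality. If $\|\sum_{i\in I}H_i\|_2^2\leq\sum_{i\in I}m_i$ for every interval of integers $I\subset[0,2^l)$, then
\begin{equation}\label{RM}
\Big\|\max_I\Big|\sum_{i\in I}H_i\Big|\Big\|_2\leq2(l+1)\Big(\sum_im_i\Big)^{1/2}.
\end{equation}
To see this, split $I$ into dyadic intervals, at most two of each length, and bound the maximum over the intervals of one length by an $\ell^2$ sum.

\subsection{Multiple weights}
If $w\in A_\infty$, there are $1<q<\infty$ and $C$, depending only on $n$ and the $A_\infty$ constant of $w$, such that for all cubes $Q$
\begin{equation}\label{Ainfty}
\av{w^{q'}}{Q}^{1/q'}\leq C\av{w}{Q},\qquad w(Q)\leq Cw(S)\ \text{ if }S\subset Q,\ |S|\geq|Q|/2.
\end{equation}
The following extrapolation theorem is part of \cite[Theorem 2.1]{CMP}.
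\begin{prop}\label{extrap}
Suppose that a family of pairs $(F,G)$ of nonnegative functions satisfies $\int Fw\leq C\int Gw$ for all $w\in A_\infty$, with $C$ depending only on the $A_\infty$ constant of $w$. Then for $0<p<\infty$ and $w\in A_\infty$,
$$
\|F\|_{L^p(w)}\leq C\|G\|_{L^p(w)},\qquad\|F\|_{L^{p,\infty}(w)}\leq C\|G\|_{L^{p,\infty}(w)}.
$$
\end{prop}
In \cite{CMP} the left sides are assumed finite. This assumption is removed by considering $\min(F,N)\one_{\{|x|\leq N\}}$.

\begin{defn}
Let $\vec P=(p_1,p_2)$ with $1\leq p_1,p_2<\infty$, and let $1/p=1/p_1+1/p_2$. For a pair of weights $\vec w=(w_1,w_2)$ put $v_{\vec w}=w_1^{p/p_1}w_2^{p/p_2}$. Then $\vec w\in A_{\vec P}$ means
$$
\sup_Q\ \av{v_{\vec w}}{Q}^{1/p}\prod_{i=1}^2\av{w_i^{1-p_i'}}{Q}^{1/p_i'}<\infty,
$$
where the $i$-th factor is $(\operatorname{ess\,inf}_Qw_i)^{-1}$ if $p_i=1$.
\end{defn}
This class was introduced in \cite{LOPTG}, where the next result is proved.
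\begin{prop}\label{propM}
If $\vec w\in A_{\vec P}$, then $v_{\vec w}\in A_\infty$ and $\MM$ maps $L^{p_1}(w_1)\times L^{p_2}(w_2)$ into $L^{p,\infty}(v_{\vec w})$. If $p_1,p_2>1$, it maps into $L^p(v_{\vec w})$.
\end{prop}

\section{Main results}
\subsection{A local estimate}
For a dyadic cube $Q$ of side $2^{j_0}$ define
$$
T_Q(f,g)=\one_Q\sup_{l\leq m\leq j_0}\Big|\sum_{j=l}^mT_j(f,g)\Big|.
$$
This function depends only on the restrictions of $f$ and $g$ to $3Q$. In the proof below, the sorting of the bad functions by relative scale and the $L^2$ estimate follow Christ \cite{Ch} and Seeger \cite{Se}. The use of (\ref{RM}) on generations of cubes is due to Krause and Lacey \cite{KL}.

\begin{prop}\label{local}
Assume (H1) and (H2). Given $Q$, $f$ and $g$, there are disjoint dyadic cubes $P\subset Q$ with $\sum|P|\leq|Q|/2$ and a function $F_Q\geq0$ supported in $Q$ such that
$$
T_Q(f,g)\leq\av{f}{3Q}\av{g}{3Q}F_Q+\sum_PT_P(f,g)
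$$
and $\|F_Q\|_q\leq C_q|Q|^{1/q}$ for all $q<\infty$. The constants $C_q$ do not depend on $Q$, $f$, $g$.
\end{prop}
\emph{Proof:} If one of the two averages is zero, then $T_Q(f,g)=0$. So we may assume that $f,g$ are supported in $3Q$ and $\av{f}{3Q}=\av{g}{3Q}=1$. By H\"older's inequality it suffices to consider integers $q\geq2$.

\emph{Step 1: the decomposition.} Let $R$ run over the maximal dyadic cubes with $\av{f}{R}+\av{g}{R}>4\cdot9^n$. Then $\sum|3R|\leq|Q|/2$. Let the cubes $P$ be the maximal dyadic subcubes of $Q$ contained in $\bigcup3R$. Write
$$
f=f^0+\sum_kb_k,\qquad g=g^0+\sum_kc_k,
$$
where $b_k$ is the sum of $(f-f_R)\one_R$ over the cubes $R$ of side $2^k$, and $c_k$ is formed likewise from $g$. The functions $f^0,g^0$ are bounded by $C$ and have $L^1$ norm at most $C|Q|$. Moreover $\sum_k\|b_k\|_1\leq C|Q|$, and
\begin{equation}\label{carleson}
\sum_{i\leq k}\int_D(|b_i|+|c_i|)\leq C|D|\quad\text{for every ball $D$ of radius at least }2^k.
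\end{equation}
Hence $f_k=f^0+\sum_{i\leq k}b_i$ and $g_k=g^0+\sum_{i\leq k}c_i$ are fixed constant multiples of $k$-spread functions.

For $x\in Q$ let $2^{j(x)}$ be the side of the cube $P$ containing $x$, with $j(x)=-\infty$ if there is none. Let $j(x)<j\leq j_0$. No cube $R$ of side at least $2^j$ has distance less than $2^j$ from $x$, since otherwise the dyadic cube of side $2^j$ containing $x$ would lie in $3R$. Thus $T_j(f,g)(x)=T_j(f_{j-1},g_{j-1})(x)$. As $k\to-\infty$ we have $f_k\to f^0$ and $g_k\to g^0$ in $L^1$, so by telescoping
$$
T_j(f_{j-1},g_{j-1})=T_j(f^0,g^0)+\sum_{s\geq1}\big(T_j(b_{j-s},g_{j-s})+T_j(f_{j-s-1},c_{j-s})\big).
$$
Splitting each sum in the definition of $T_Q$ at $j(x)$, we obtain the pointwise inequality of the proposition with
$$
F_Q=\one_Q\Big(T^\natural(f^0,g^0)+\sum_{s\geq1}(V_s+V_s')\Big),\qquad
V_s=\sup_{l\leq m\leq j_0}\Big|\sum_{j=l}^mT_j(b_{j-s},g_{j-s})\Big|,
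$$
where $V_s'$ is formed in the same way from $T_j(f_{j-s-1},c_{j-s})$. By (H1) and (\ref{trunc}), $\|T^\natural(f^0,g^0)\|_q\leq C_q|Q|^{1/q}$. Since (H2) is symmetric, it remains to prove
\begin{equation}\label{Vs}
\|V_s\|_{L^q(Q)}\leq C_q\big(d_s+2^{-\epsilon s/(8q)}\big)|Q|^{1/q}.
\end{equation}

\emph{Step 2: a bound without decay.} Put
$$
W(x)=\sum_{j\leq j_0}2^{-jn}\int_{|x-y|<2^j}|b_{j-s}(y)|\,dy.
$$
For a positive integer $N$, expand $\int W^N$ and order the indices as $j_1\geq\dots\geq j_N$, with corresponding variables $y_1,\dots,y_N$. The $x$-integration gives at most $C2^{j_Nn}$, and gives zero unless $|y_{i+1}-y_i|\leq2^{j_i+1}$ for all $i<N$. By (\ref{carleson}), summation in $j_N$ and integration in $y_N$ then give at most $C2^{j_{N-1}n}$, and so on. We arrive at
\begin{equation}\label{W}
\int W^N\leq C_N\sum_j\|b_{j-s}\|_1\leq C_N|Q|.
\end{equation}
Apply (H2) to $g_{j-s}$ and write
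$T_j(b_{j-s},g_{j-s})=(A_j+B_j+E_j)b_{j-s}$,
where we identify kernels with linear operators. Let $\widetilde V_s$ be defined like $V_s$, using only $A_j+B_j$. Then
\begin{equation}\label{VW}
V_s\leq\widetilde V_s+Cd_sW,\qquad\widetilde V_s\leq CW.
\end{equation}

\emph{Step 3: decay.} Each $(f-f_R)\one_R$ has mean zero, so (\ref{condA}) gives
\begin{equation}\label{Apart}
\sum_j\|A_jb_{j-s}\|_1\leq C2^{-\epsilon s}|Q|.
\end{equation}
Next let $|\varphi_j|\leq|b_{j-s}|$. For $j'\leq j$ we have by (H2)
$$
\Big|\int B_j(x,y)\overline{B_{j'}(x,y')}\,dx\Big|\leq C2^{-jn}\big(2^{-\epsilon s}\one_{|y-y'|\leq2^{j+1}}+\one_{|y-y'|\leq2^{j-\epsilon s}}\big).
$$
Both radii are at least $2^{j-s}$. Expanding the square and using (\ref{carleson}) in the variables $j',y'$, we get
\begin{equation}\label{Bpart}
\Big\|\sum_jB_j\varphi_j\Big\|_2^2\leq C2^{-\epsilon s}\sum_j\|\varphi_j\|_1.
\end{equation}

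Let $\mathcal F$ be the family of dyadic cubes $S$, of any side $2^j\leq2^{j_0}$, that contain a cube $R$ of side $2^{j-s}$. The function $h_S=B_j(b_{j-s}\one_S)$ is supported in $3S$, and $\sum_{\mathcal F}|3S|\leq C2^{sn}|Q|$. Therefore the set $X$ of points lying in more than $2^{(n+1)s}$ of the cubes $3S$ has $|X|\leq C2^{-s}|Q|$.

Sort the cubes $3S=2^j(\mu+[0,3)^n)$, $\mu\in\ZZ^n$, into $3^n$ classes according to $(-1)^j\mu$ modulo $3$. Bisection preserves the class, so two cubes of one class are nested or disjoint. Fix a class. Let $H_i$ be the sum of those $h_S$ for which $3S$ belongs to the class and is strictly contained in exactly $i$ cubes $3S'$, $S'\in\mathcal F$, of the class. The cubes of the class that contain a point $x$ form a chain. Hence, for $x\notin X$, the contribution of the class to $\sum_{j=l}^mB_jb_{j-s}(x)$ equals $\sum_{i\in I}H_i(x)$ for some interval $I\subset[0,2^{(n+1)s})$. Now (\ref{Bpart}) and (\ref{RM}) yield
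$$
\int_{\RR\setminus X}\sup_{l\leq m\leq j_0}\Big|\sum_{j=l}^mB_jb_{j-s}\Big|^2\leq Cs^22^{-\epsilon s}|Q|.
$$
With $\lambda=2^{-\epsilon s/4}$, this and (\ref{Apart}) give
$$
|\{\widetilde V_s>\lambda\}|\leq C\big(\lambda^{-1}2^{-\epsilon s}+2^{-s}+\lambda^{-2}s^22^{-\epsilon s}\big)|Q|\leq C\lambda|Q|.
$$
By H\"older's inequality, (\ref{VW}) and (\ref{W}),
$$
\|\widetilde V_s\|_{L^q(Q)}\leq\lambda|Q|^{1/q}+C\|W\|_{2q}(\lambda|Q|)^{1/(2q)}\leq C_q\lambda^{1/(2q)}|Q|^{1/q}.
$$
Together with (\ref{VW}) and (\ref{W}), this proves (\ref{Vs}). \eop

\subsection{Weighted estimates}
Iteration of Proposition \ref{local} gives a sparse bound, as in \cite{CCDO}. From it we deduce a Coifman--Fefferman inequality in the manner of \cite{LPRR}.

\begin{thm}\label{thmCF}
Assume (H1) and (H2). For $0<p<\infty$, $w\in A_\infty$ and locally integrable $f,g$,
$$
\|T^*(f,g)\|_{L^p(w)}\leq C\|\MM(f,g)\|_{L^p(w)},
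$$
and the same holds with $L^{p,\infty}(w)$ on both sides.
\end{thm}
\emph{Proof:} Start from a dyadic cube $Q_0$ and apply Proposition \ref{local} repeatedly. After $k$ steps the remainder is supported in a set of measure at most $2^{-k}|Q_0|$. We thus obtain a family $\mathcal S$ of subcubes of $Q_0$ with
$$
T_{Q_0}(f,g)\leq\sum_{Q\in\mathcal S}\av{f}{3Q}\av{g}{3Q}F_Q\quad\text{a.e.}
$$
Let $Q^\circ$ be $Q$ with the cubes selected from it removed. These sets are disjoint and $|Q^\circ|\geq|Q|/2$. By H\"older's inequality and (\ref{Ainfty}), $\int F_Qw\leq Cw(Q)\leq Cw(Q^\circ)$. Since $\av{f}{3Q}\av{g}{3Q}\leq\MM(f,g)$ on $Q^\circ$, it follows that
$$
\int T_{Q_0}(f,g)\,w\leq C\int_{Q_0}\MM(f,g)\,w.
$$
Sum over all $Q_0$ of side $2^{j_0}$ and let $j_0\to\infty$. Monotone convergence and (\ref{trunc}) give the strong inequality for $p=1$. Proposition \ref{extrap} gives the rest. \eop

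Combining this with Proposition \ref{propM}, we obtain the following.
\begin{thm}\label{thmweights}
Assume (H1) and (H2), and let $1\leq p_1,p_2<\infty$ and $\vec w\in A_{\vec P}$. Then
$$
\|T^*(f,g)\|_{L^{p,\infty}(v_{\vec w})}\leq C\|f\|_{L^{p_1}(w_1)}\|g\|_{L^{p_2}(w_2)}.
$$
If $p_1,p_2>1$, the left side can be replaced by the $L^p(v_{\vec w})$ norm.
\end{thm}

\section{Application to rough homogeneous kernels}
In this section $\Omega$ is a bounded Borel function on $\mathbb R^{2n}\setminus\{0\}$, homogeneous of degree zero and of mean zero on $S^{2n-1}$. We take $K(u,v)=\Omega(u,v)|(u,v)|^{-2n}$ and write $T_\Omega^*$ for $T^*$.

Grafakos, He and Honz\'ik \cite{GHH} proved that $T_\Omega$ maps $L^{p_1}\times L^{p_2}$ into $L^p$ for $1<p_1,p_2<\infty$. Sparse and weighted bounds with both exponents larger than one are in \cite{Ba,GWX}. The failure of (\ref{endpoint}) was shown for unbounded $\Omega$ in \cite{GHS}, and for bounded $\Omega$ in every dimension in \cite{H}. For positive results with only one input in $L^1$, see \cite{Ce}. Honz\'ik's kernel on the line is even, hence rotation invariant. His construction for $n\geq2$ singles out countably many directions of $u-v$, so it gives no information on invariant kernels.

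We use one result on the maximal truncation, a special case of the main theorem of Park \cite{P}; see also \cite{BH}.
\begin{thm}\label{thmPark}
For $1<q<\infty$, the operator $T_\Omega^*$ maps $L^{2q}\times L^{2q}$ into $L^q$.
\end{thm}

Define the modulus of continuity of $\Omega$ along rotations by
$$
\omega_\Omega(t)=\sup\big\{|\Omega(Uu,Uv)-\Omega(u,v)|:\ U\in SO(n),\ \|U-I\|\leq t,\ (u,v)\neq0\big\}.
$$
It vanishes for rotation invariant $\Omega$. It is $O(t)$ for the product of a bounded invariant function with a Lipschitz function on $S^{2n-1}$. Our results on $T_\Omega$ are the next two theorems.

\begin{thm}\label{thmOmega}
Let $n\geq3$ and $\int_0^1\omega_\Omega(t)\,dt/t<\infty$. Then:
\begin{enumerate}[(a)]
\item $T^*_\Omega$ satisfies the conclusions of Theorems \ref{thmCF} and \ref{thmweights}. In particular, for $\vec w\in A_{(1,1)}$,
$$
\|T^*_\Omega(f,g)\|_{L^{1/2,\infty}(v_{\vec w})}\leq C\|f\|_{L^1(w_1)}\|g\|_{L^1(w_2)}.
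$$
\item For $f,g\in L^1(\RR)$ the principal value $T_\Omega(f,g)$ exists almost everywhere and satisfies (\ref{endpoint}).
\end{enumerate}
\end{thm}

\begin{thm}\label{thmsharp}
Both assumptions of Theorem \ref{thmOmega} are sharp.
\begin{enumerate}[(a)]
\item For $n=2$ there is a rotation invariant $\Omega$ for which (\ref{endpoint}) fails.
\item Let $n\geq2$, and let $\omega$ be a concave nondecreasing modulus of continuity with $\int_0^1\omega(t)\,dt/t=\infty$. There is an $\Omega$ with $\omega_\Omega\leq\omega$ for which (\ref{endpoint}) fails. Its full modulus of continuity on $S^{2n-1}$ is at most $C\omega$.
\end{enumerate}
\end{thm}

The verification of (H2) rests on two elementary lemmas. The first concerns functions on the sphere that are symmetric about different axes. It has no analogue on the circle.

\begin{lem}\label{axes}
Let $n\geq3$ and let $\nu,\nu'\in S^{n-1}$ be nonparallel. Let $\alpha,\alpha'$ be Borel functions on $\mathbb R$ bounded by $1$, with $|\int_I\alpha|\leq\tau$ for every interval $I$. If the supremum and the Lipschitz constant of $\phi$ are at most $L$, then
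$$
\Big|\int_{S^{n-1}}\alpha(\theta\cdot\nu)\,\alpha'(\theta\cdot\nu')\,\phi(\theta)\,d\theta\Big|\leq CL\Big(\frac{\tau}{|\nu\wedge\nu'|}\Big)^{1/2}.
$$
\end{lem}
\emph{Proof:} Let $\nu''$ be the normalized projection of $\nu$ onto $(\nu')^\perp$. Write
$$
\theta=t'\nu'+\sqrt{1-t'^2}\,\big(t\nu''+\sqrt{1-t^2}\,\xi\big),
$$
where $t,t'\in[-1,1]$ and $\xi\in S^{n-3}$ is orthogonal to $\nu'$ and $\nu''$. Then
$$
d\theta=(1-t'^2)^{\frac{n-3}2}(1-t^2)^{\frac{n-4}2}\,dt\,dt'\,d\xi,\qquad\theta\cdot\nu=t'\,\nu\cdot\nu'+\mu t,
$$
with $\mu=\sqrt{1-t'^2}\,|\nu\wedge\nu'|$. Fix $t'$ and $\xi$, so that the factor $\alpha'$ is constant, and put $\beta=\tau/\mu$. We claim that the integral in $t$ is $O(L\beta^{1/2})$. This is trivial if $\beta\geq1$. Otherwise the range $1-|t|\leq\beta$ contributes $O(L\beta^{1/2})$. On the remaining interval $\phi(\theta)(1-t^2)^{(n-4)/2}$ has supremum and total variation $O(L\beta^{-1/2})$, while $\alpha(\theta\cdot\nu)$ has a primitive in $t$ bounded by $\beta$. Integration by parts proves the claim. It remains to integrate in $t'$ and $\xi$. \eop

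The second lemma concerns functions that are smooth along spheres with different centres. Kernels with this kind of radial roughness were studied in the linear theory by Vargas \cite{V}.

\begin{lem}\label{centres}
Let $n\geq3$ and $L\geq1$. Let $\Phi,\Psi$ be Borel functions on $\RR$ bounded by $1$, such that $\Phi(r\theta)$ and $\Psi(r\theta)$ are $L$-Lipschitz in $\theta\in S^{n-1}$ for each $r>0$. Suppose that $\Psi$ vanishes outside the unit ball, and that $|\int_I\Psi(r\theta)\,dr|\leq\beta$ for all $\theta$ and all intervals $I\subset(0,\infty)$. Then for $x_0\neq0$,
$$
\Big|\int\Phi(u-x_0)\Psi(u)\,du\Big|\leq C(1+|x_0|^{-1})L\beta^{1/2}.
$$
\end{lem}
\emph{Proof:} We may assume $\beta\leq1$. Let $d=|x_0|$, and write $u=u_1x_0/d+\varrho\xi$ with $\varrho>0$ and $\xi\in S^{n-2}$ orthogonal to $x_0$. Replace $(u_1,\varrho)$ by $r=|u|$ and $R=|u-x_0|$. Then
$$
du=\frac Rd\,r\varrho^{n-3}\,dr\,dR\,d\xi,
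$$
and only $r\leq1$, $|R-d|\leq1$ contribute. Fix $R$ and $\xi$. As $r$ runs over its interval, $u$ moves along an arc of a semicircle centred at $x_0$. The three continuous functions
$$
(u-x_0)/R,\qquad u/r,\qquad r\varrho^{n-3}
$$
of $r$ have total variation at most $C$. This is clear for the first. For the second, note that $u_1/r=(r^2+d^2-R^2)/(2rd)$ has at most one critical point. For the third, note that $\varrho\leq1$ changes monotonicity at most once.

Split the $r$-interval into $O(\beta^{-1/2})$ intervals on each of which all three functions oscillate by at most $\beta^{1/2}$. Freezing them on each interval changes $\int\Phi(u-x_0)\Psi(u)r\varrho^{n-3}\,dr$ by $O(L\beta^{1/2})$. After freezing, each interval contributes at most $\beta$. So the $r$-integral is $O(L\beta^{1/2})$. Since $R/d\leq1+1/d$, integration in $R$ and $\xi$ finishes the proof. \eop

\begin{prop}\label{propH2}
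Under the assumptions of Theorem \ref{thmOmega}, $K$ satisfies (H2).
\end{prop}
\emph{Proof:} Assume $|\Omega|\leq1$. The assumptions are symmetric in $u$ and $v$, so we treat only $K(u,v)$. We construct the decomposition for $j=0$; for other $j$ it is defined by dilation. Put
$$
\tau=2^{-s/8},\qquad\epsilon=\frac1{64(3n+7)},\qquad\delta=2^{-\epsilon s},\qquad\text{so that}\quad\tau^{1/8}=\delta^{3n+7}.
$$
Let $g$ be $(-s)$-spread. Then $\int_D|g|\leq C|D|$ whenever $D$ is a ball, or a tube of length $4$, of radius at least $2^{-s}$.

We use the variables $u=x-y=r\theta$ and $h=z-y=\rho\nu$, where $\theta,\nu\in S^{n-1}$. Then
$$
K_0(x-y,x-z)=a(u,h)\kappa(u,h),\qquad\kappa(u,h)=\Omega(u,u-h),
$$
where $a$ is a fixed smooth function supported in $\{|u|<1,\ |h|<2\}$.

\emph{Step 1: reduction to functions of two variables.} For $u\wedge h\neq0$ put
$$
\lambda=\log(r/\rho),\qquad t=\theta\cdot\nu,\qquad\theta=t\nu+\sqrt{1-t^2}\,\nu^\perp.
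$$
Thus $(\nu,\nu^\perp)$ lies in the compact manifold of orthonormal pairs. Choose a $\delta$-net $(\nu_i,\nu_i^\perp)$ of this manifold with $O(\delta^{-2n})$ points. Choose also a partition of unity $\phi_i\geq0$ such that $\phi_i$ is $C\delta^{-1}$-Lipschitz and supported within $C\delta$ of the $i$-th point. Define
$$
k_i(\lambda,t)=\kappa\big(e^\lambda(t\nu_i+\sqrt{1-t^2}\,\nu_i^\perp),\nu_i\big)\quad\text{for }|t|\leq1,
$$
and $k_i=0$ for $|t|>1$. A pair in the support of $\phi_i$ is mapped to $(\nu_i,\nu_i^\perp)$ by a product $U$ of two plane rotations with $\|U-I\|\leq C\delta$. By homogeneity, $|\kappa(u,h)-k_i(\lambda,t)|\leq\omega_\Omega(C\delta)$ for such a pair.

Let $0\leq\zeta\leq1$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and set
$$
a_i(u,h)=a(u,h)\,\zeta(|u\wedge h|/\delta)\,\phi_i(\nu,\nu^\perp).
$$
On the support of $a_i$ we have $\rho\geq\delta$ and $r\sqrt{1-t^2}\geq\delta/2$. There the gradients of $\lambda,t,\nu$ are $O(\delta^{-1})$ and that of $\nu^\perp$ is $O(\delta^{-2})$. Hence $a_i$ is $C\delta^{-3}$-Lipschitz. Also $\sum_i|a_i|\leq C$.

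Let $k_i^1(\lambda,t)$ be the mean of $k_i(\lambda,\cdot)$ over $[t,t+\tau]$, and let $k_i^2(\lambda,t)$ be the mean of $k_i^1(\cdot,t)$ over $[\lambda,\lambda+\tau^4]$. These functions are bounded by $1$, and:
\begin{enumerate}[(i)]
\item the integral of $k_i-k_i^1$ in $t$ over any interval is $O(\tau)$;
\item the integral of $k_i^1-k_i^2$ in $\lambda$ over any interval is $O(\tau^4)$, and $k_i^1-k_i^2$ is $C\tau^{-1}$-Lipschitz in $t$;
\item $k_i^2$ is $C\tau^{-4}$-Lipschitz in $(\lambda,t)$.
\end{enumerate}
We now write
$$
a\kappa=a\kappa(1-\zeta)+\sum_ia_i(k_i-k_i^1)+\sum_ia_ik_i^2+\sum_ia_i(k_i^1-k_i^2)+\sum_ia_i(\kappa-k_i).
$$
Integrate the five terms against $g(y+h)\,dh$, and call the results $A_0,A_1,A_2,B,E$. Let $A=A_0+A_1+A_2$. All of them are bounded by $C$ and vanish for $|x-y|\geq1$. Moreover $|E|\leq d_s:=C\omega_\Omega(C2^{-\epsilon s})$, and $\sum d_s<\infty$ by the Dini condition.

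\emph{Step 2: proof of (\ref{condA}).} The ball $|h|\leq\delta^{1/2}$ has mass $O(\delta^{n/2})$ for the measure $|g(y+h)|\,dh$. For every other $h$, the set of $u$ with $|u|<1$ and $|u\wedge h|\leq2\delta$ has measure $O(\delta^{(n-1)/2})$. Hence $\int|A_0(x,y)|\,dx\leq C\delta$.

Let $A_{1,i}$ be the $i$-th summand of $A_1$. Expand $\int_{S^{n-1}}|A_{1,i}(y+r\theta,y)|^2\,d\theta$ as a double integral in $h=\rho\nu$ and $h'=\rho'\nu'$. For fixed $r,h,h'$ the values of $\lambda$ do not depend on $\theta$. By (i), the $\theta$-integral is therefore of the form in Lemma \ref{axes}, with $L=C\delta^{-3}$. It is $O(\delta^{-3}\tau^{1/4})$ when $|\nu\wedge\nu'|\geq\tau^{1/2}$, and it is always $O(1)$. For fixed $h$, the points $h'$ with $|h'|<2$ and $|\nu\wedge\nu'|<\tau^{1/2}$ lie in a tube of radius $2\tau^{1/2}$, which has mass $O(\tau)$. Consequently $\int|A_{1,i}(x,y)|^2\,dx\leq C\delta^{-3}\tau^{1/4}$, and
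$$
\int|A_1(x,y)|\,dx\leq C\delta^{-2n-2}\tau^{1/8}\leq C\delta.
$$
Finally, by (iii) the function $\sum_ia_ik_i^2$ is $C\delta^{-2n-3}\tau^{-4}$-Lipschitz in $(u,h)=(x-y,z-y)$. For $|y-y'|\leq\sqrt n\,2^{-s}=\sqrt n\,\tau^8$ this gives
$$
\int|A_2(x,y)-A_2(x,y')|\,dx\leq C\delta^{-2n-3}\tau^4\leq C\delta.
$$
These three estimates prove (\ref{condA}).

\emph{Step 3: proof of (\ref{condB}).} Fix $y$ and consider $\Phi(u)=B(y+u,y)$. By (ii), $\Phi(r\theta)$ is Lipschitz in $\theta$ with constant $L=C\delta^{-2n-3}\tau^{-1}$. For fixed $\theta$ and $h$ we have $dr=r\,d\lambda$, and $ra_i(r\theta,h)$ has total variation $O(\delta^{-3})$ in $r$. Integration by parts and (ii) give
$$
\Big|\int_I\Phi(r\theta)\,dr\Big|\leq\beta:=C\delta^{-2n-3}\tau^4
$$
for every interval $I$. At a general scale we thus have
$$
B(x,y)=2^{-jn}\Phi(2^{-j}(x-y)),\qquad\overline{B'(x,y')}=2^{-j'n}\Psi(2^{-j'}(x-y')),
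$$
where $\Phi$ and $\Psi$ both have the properties just listed. The integral in (\ref{condB}) equals
$$
2^{-jn}\int\Phi\big(2^{j'-j}(u-x_0)\big)\Psi(u)\,du,\qquad x_0=2^{-j'}(y-y').
$$
Dilation does not change the Lipschitz constant in $\theta$. If $j'\leq j$ and $|y-y'|\geq2^j\delta$, then $|x_0|\geq\delta$. Lemma \ref{centres} bounds the last expression by
$$
C2^{-jn}\delta^{-1}L\beta^{1/2}\leq C2^{-jn}\delta^{-3n-6}\tau\leq C2^{-jn}\delta,
$$
which is (\ref{condB}). \eop

\emph{Proof of Theorem \ref{thmOmega}:} Theorem \ref{thmPark} and Proposition \ref{propH2} give (H1) and (H2), and hence (a). For $f,g\in C_c^\infty$ the principal value exists everywhere, because $\Omega$ has mean zero. Part (b) follows from this, the density of $C_c^\infty$ in $L^1$, and the unweighted case of (a). \eop

\emph{Proof of Theorem \ref{thmsharp}:} We use lattice test functions as in \cite{H}. Let $Y_N=\{y\in2\ZZ^n:|y|\leq3N\}$ and $Z_N=Y_N+(1,0,\dots,0)$. Let $f$ and $g$ be sums of very narrow nonnegative smooth bumps of mass one, centred at the points of $Y_N$ and $Z_N$ respectively. Their supports are separated, so $T_\Omega(f,g)$ is an absolutely convergent integral, and $\|f\|_1\|g\|_1\leq CN^{2n}$. If $T_\Omega(f,g)\geq\Lambda$ on a set $X$, then the constant in (\ref{endpoint}) is at least
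\begin{equation}\label{lower}
c\,\Lambda\,(|X|/N^n)^2.
\end{equation}

(a) We carry Honz\'ik's construction on the line over to the Gaussian integers. Identify $\mathbb R^2$ with $\mathbb C$. For $h\in\ZZ[i]\setminus\{0\}$, multiplication by $h$ is a measure preserving map $m_h$ of the torus $\mathbb C/\ZZ[i]$. Let $m_1,\dots,m_D$ be these maps for $0<|h|\leq7N$; they commute. Let $\Delta$ be the image in the torus of an open disc about $0$, and set
$$
\Delta_l=\bigcup_{0\leq\alpha_1,\dots,\alpha_D<l}(m_1^{\alpha_1}\cdots m_D^{\alpha_D})^{-1}\Delta.
$$
For a measure preserving map $m$ and a measurable set $S$, the sequence $|\bigcup_{0\leq\alpha<l}m^{-\alpha}S|$ has the nonincreasing increments $|S\setminus\bigcup_{1\leq\alpha\leq l}m^{-\alpha}S|$. So it grows by a factor at most $1+1/l$ from $l$ to $l+1$; see \cite[Lemma 2.1]{H}. Applying this to each map in turn, we get $|\Delta_{D+1}|\leq3|\Delta_D|$. Put $J=\Delta_D$ and $G=\Delta_{D+1}$. The set $G$ is open, is invariant under conjugation, and contains $m_h^{-1}J$ for $0<|h|\leq7N$. By continuity in the radius of $\Delta$, we can give $|J|$ any value in $(0,1)$.

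For $k\geq1$ let $J_k,G_k$ be these sets for $N=N_k=2^{8^k}$ and $|J_k|=c_02^{-k}$. Consider the open cone
$$
\Gamma=\Big\{(u,v):\ u\neq v,\ \frac u{u-v}\bmod\ZZ[i]\in\bigcup_kG_k\Big\}.
$$
It is invariant under $O(2)$. The image of surface measure on $S^3$ under $(u,v)\mapsto u/(u-v)\bmod\ZZ[i]$ is absolutely continuous, and $|\bigcup G_k|\leq3c_0$. Hence $\Gamma$ occupies at most half of $S^3$ if $c_0$ is small. Let $\Omega=1$ on $\Gamma$, and off $\Gamma$ let $\Omega$ be the constant that makes the mean zero.

Take $N=N_k$ and a compact set $X\subset\{|x|\leq N:\ x\bmod\ZZ[i]\in J_k\}$ with $|X|\geq c2^{-k}N^2$. Let $x\in X$, $y\in Y_N$, $z\in Z_N$ and $h=z-y$. Then $m_h$ maps $(x-y)/h$ into $J_k$, so $(x-y,x-z)\in\Gamma$. By compactness this remains true for $y,z$ in the supports of $f,g$, if the bumps are narrow enough. Therefore
$$
T_\Omega(f,g)(x)\geq c\sum_{y\in Y_N}\sum_{z\in Z_N}(1+|x-y|+|x-z|)^{-4}\geq c\log N_k,\qquad x\in X.
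$$
The quantity (\ref{lower}) is at least $c\,8^k4^{-k}$, which is unbounded.

(b) Let $D_k\subset S^{n-1}$ be the set of directions of the vectors $h\in\ZZ^n$ with $0<|h|\leq2^{k+1}$, and put
$$
\phi_k(\nu)=\omega(2^{-4k})\big(1-2^{4k}\operatorname{dist}(\nu,D_k)\big)_+,\qquad\phi=\sup_{k\geq k_0}\phi_k.
$$
By concavity of $\omega$, each $\phi_k$, and hence $\phi$, has modulus of continuity at most $\omega$. The support of $\phi_k$ has measure at most $C2^{kn-4k(n-1)}\leq C2^{-2k}$. Fix $k_0$ so that $\phi$ vanishes on at least half of the sphere. We denote means over $S^{n-1}$ by a bar. Let $0\leq\chi\leq1$ be a nonzero rotation invariant function that is homogeneous of degree zero, smooth on $S^{2n-1}$, and zero near $\{u=v\}$. Define
$$
\Omega(u,v)=\chi(u,v)\Big(\phi\Big(\frac{u-v}{|u-v|}\Big)-\overline\phi\Big).
$$
This function has mean zero and the stated continuity.

Since $K$ is continuous away from the origin, we may compute with point masses in place of the bumps. Let $\chi_j(u,v)=\chi(u,v)\psi(2^{-j}|(u,v)|)|(u,v)|^{-2n}$. For $|x|\leq N$ we have $T_\Omega(f,g)(x)=\sum_{j\geq0}\mu_j(\phi-\overline\phi)$, where
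$$
\mu_j(\varphi)=\sum_{y\in Y_N}\sum_{z\in Z_N}\chi_j(x-y,x-z)\,\varphi\Big(\frac{z-y}{|z-y|}\Big).
$$
Each $\mu_j$ is a positive measure on $D_j$ of mass $O(1)$, and it vanishes when $2^j>CN$. If $2^j\leq N$, the sum does not change when it is extended to the full lattices. Comparing this Riemann sum with the integral, we find
\begin{equation}\label{riemann}
\mu_j(\varphi)=c_1\overline\varphi+O\big(2^{-j}(\|\varphi\|_\infty+\operatorname{Lip}\varphi)\big)
\end{equation}
with a constant $c_1>0$.

Let $8k_0\leq j\leq\log_2N$, and put
$$
\varphi_1=\max_{k_0\leq k\leq j/8}\phi_k,\qquad\varphi_2=\max\big(\varphi_1,\omega(2^{-4j})\big).
$$
Then $\operatorname{Lip}\varphi_2\leq C2^{j/2}$, and $\phi\geq\varphi_2$ on $D_j$. Since $\varphi_1$ vanishes on half of the sphere and $\phi-\varphi_1\leq\sum_{k>j/8}\phi_k$,
$$
\overline{\varphi_2}\geq\overline{\varphi_1}+\tfrac12\omega(2^{-4j})\geq\overline\phi+\tfrac12\omega(2^{-4j})-C2^{-j/4}.
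$$
By (\ref{riemann}),
$$
\mu_j(\phi-\overline\phi)\geq\mu_j(\varphi_2-\overline\phi)\geq\tfrac12c_1\omega(2^{-4j})-C2^{-j/4}.
$$
The other values of $j$ contribute $O(1)$ in total. Hence
$$
T_\Omega(f,g)(x)\geq\tfrac12c_1\sum_{8k_0\leq j\leq\log_2N}\omega(2^{-4j})-C\qquad\text{for }|x|\leq N.
$$
The right side tends to infinity with $N$, and so does (\ref{lower}). \eop

\end{document}
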